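# Derived binomial rings beyond finite type and simple connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubrak, Shuklin and Zakharov embed nilpotent spaces of finite type in derived binomial rings, describe the image of the simply connected ones, and compute the integral cohomology of fs log analytic spaces. We remove the finite type hypothesis by retaining the condensed structure on cochains. We identify all connected derived binomial rings with pro-nilpotent spaces and determine the image of the nilpotent spaces of finite type. We construct a connected derived binomial ring with Betti numbers 1, 5, 5, 1 that is not the cochain algebra of any space, even rationally. Finally, we extend the logarithmic formula to all integral log structures.

## 1. Known and new results

Let $\mathcal B$ be the $\infty$-category of derived binomial rings of [KSZ]. Write $\mathbb Z^X\in\mathcal B$ for the cochains of a space $X$, and put $[B]=\operatorname{Map}_{\mathcal B}(B,\mathbb Z)$. Nilpotent spaces are connected by convention.

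### Previous work

Building on Ekedahl [Ek] and Toën [To], the papers [Ho], [KSZ] and [An] prove that $X\mapsto\mathbb Z^X$ is fully faithful on nilpotent spaces **of finite type**. Their three models agree [AHKN]. For connected $X$ of finite type, Horel identifies $[\mathbb Z^X]$ with the Bousfield–Kan completion $\mathbb Z_\infty X$.

The essential image is described in [KSZ, §3.2] for **simply connected** spaces of finite type; the nilpotent case is left open there. Porter and Suciu [PS] treat pronilpotent fundamental groups through 1-minimal models. Antieau [An] proves a duality with pro-spaces over $\mathbb F_p$. The logarithmic formula of [KSZ, §4.4] assumes that the log structure is **fine and saturated**.

The existing models without finite type hypotheses use coalgebras:

- Bachmann and Burklund [BB] treat $p$-complete nilpotent spaces, one prime at a time.
- Blomquist and Harper [BH] treat simply connected spaces, using the topologically defined homology comonad.
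- Stelzer [St] embeds the homotopy category of all $H\mathbb Z$-local spaces in that of strict simplicial pointed flat coalgebras. This covers more spaces than Theorem A below, but it is a point-set model rather than an algebraic structure on an object of a derived category.

### New results

Fix an uncountable strong limit cardinal $\kappa$, as large as desired. Let $\underline{\mathcal B}$ be the category of *condensed derived binomial rings*. These are contravariant functors from extremally disconnected sets of size $<\kappa$ to $\mathcal B$ that take finite disjoint unions to products. Its initial object is $\underline{\mathbb Z}\colon S\mapsto C(S,\mathbb Z)$. Put $\underline{\mathbb Z}^X=\lim_X\underline{\mathbb Z}$. This is the cochain complex of $X$ with its product topology.

**Theorem A.** *Consider spaces and complexes with fewer than $\kappa$ cells.*

1. *For every connected $X$ and every $Y$,*
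$$\operatorname{Map}_{\underline{\mathcal B}}(\underline{\mathbb Z}^X,\underline{\mathbb Z}^Y)\simeq\operatorname{Map}(Y,\mathbb Z_\infty X).$$
*In particular, $X\mapsto\underline{\mathbb Z}^X$ is fully faithful on all nilpotent spaces.*
2. *An object $B\in\underline{\mathcal B}$ comes from a simply connected space if and only if $\operatorname{cofib}(\underline{\mathbb Z}\to B)\simeq R\underline{\operatorname{Hom}}(V,\underline{\mathbb Z})$ for some $V\in D(\mathbb Z)$ with $H_iV=0$ for $i<2$.*

For $X$ of finite type, $\underline{\mathbb Z}^X$ is the constant sheaf on $\mathbb Z^X$, so this contains the earlier embedding theorem. Without the condensed structure, part 1 is false (Remark 4.3).

Call $B\in\mathcal B$ *connected* if $H^{<0}B=0$, $H^0B=\mathbb Z$, and $H^1B$ is torsion-free. Let $\mathcal N$ be the category of nilpotent spaces of finite type with finitely many nonzero homotopy groups.

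**Theorem B.**

1. *The functor $\{N_i\}\mapsto\operatorname{colim}_i\mathbb Z^{N_i}$ is an equivalence from $\operatorname{Pro}(\mathcal N)^{\mathrm{op}}$ to the category of all connected derived binomial rings. It takes $\mathcal N^{\mathrm{op}}$ onto the connected rings that are compact in $\mathcal B$.*
2. *For connected $B$, the following are equivalent.*
   - *(i) $B\simeq\mathbb Z^X$ with $X$ nilpotent of finite type.*
   - *(ii) $B$ is almost finitely presented: for every $n$, some map from a compact object of $\mathcal B$ to $B$ is an isomorphism on $H^{\le n}$.*
   - *(iii) $H^*B$, $\pi_0[B]$ and all homotopy groups of $[B]$ are countable.*

The description in [KSZ] suggests that every connected ring with finitely generated cohomology should come from some space, possibly non-nilpotent. This fails.

**Theorem C.** *There is a connected $B\in\mathcal B$ whose cohomology is $\mathbb Z,\mathbb Z^5,\mathbb Z^5,\mathbb Z$ in degrees $0,1,2,3$ and zero otherwise, with the following property. For every space $Y$, every map of $E_\infty$-$\mathbb Q$-algebras $B\otimes\mathbb Q\to C^*(Y;\mathbb Q)$ vanishes on $H^3$. Hence neither $B$ nor $B\otimes\mathbb Q$ is the cochain algebra of a space.*

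Zhou [Zh] shows that a minimal Sullivan algebra not of finite type fails to model its own realization. Theorem C gives one with finite-dimensional cohomology that models no space at all.

For a perfect complex $P$ with a map $\mathbb Z\to P$, let $R(P)=\operatorname{Map}_{\mathbb Z/}(P,\mathbb Z)$ be its space of retractions, and put $Q(P)=\mathbb Z^{R(P)}$. Extend $Q$ to $D(\mathbb Z)_{\mathbb Z/}$ by filtered colimits. Write $Q_X$ for its sheafified version on a space $X$.

**Theorem D.** *Let $(X,\mathcal M)$ be a log analytic space with $X$ paracompact Hausdorff and $\mathcal M$ integral, but not necessarily coherent or saturated. Let $\pi\colon X^{\log}\to X$ be its Kato–Nakayama space, and let $E=[\mathcal O_X\xrightarrow{\exp}\mathcal M^{\mathrm{gr}}]$. Then*
$$Q_X(E)\simeq R\pi_*\mathbb Z.$$
*The formula $\mathrm{LBin}^{\mathrm{coaug}}_X(E)\simeq R\pi_*\mathbb Z$ of [KSZ] holds if and only if $\mathcal M^{\mathrm{gr}}/\mathcal O_X^\times$ is torsion-free. In particular, it holds for every saturated log structure.*

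## 2. Preliminaries

Write $D=D(\mathbb Z)$. Upper indices, as in $D^{\le n}$, are cohomological; lower indices, as in $D_{\ge n}$, are homological. Put $M^\vee=R\operatorname{Hom}(M,\mathbb Z)$. For connective $M$, let $K(M)$ be its generalized Eilenberg–MacLane space.

We use the following results of [KSZ, §§2.3–3.2].

**(K1)** The category $\mathcal B$ is presentable and monadic over $D$. Its monad $\mathrm{LBin}=\operatorname{colim}_d\mathrm{LBin}^{\le d}$ preserves sifted colimits and has graded pieces $\mathrm L\Gamma^d$. Pushouts in $\mathcal B$ are derived tensor products. Rationally, $\mathrm{LBin}$ agrees with $\mathrm{LSym}$.

**(K2)** For perfect $M\in D_{\ge1}$, the natural map $\mathrm{LBin}(M^\vee)\to\mathbb Z^{K(M)}$ is an equivalence.

**(K3)** For $X$ nilpotent of finite type, $X\simeq[\mathbb Z^X]$. Hence $\operatorname{Map}(\mathbb Z^X,\mathbb Z^Y)\simeq\operatorname{Map}(Y,X)$ for all $Y$.

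**(K4)** (After Brantner–Mathew and Raksit.) A polynomial functor $G$ of degree $\le d$ from lattices to $D$ extends uniquely to a $d$-excisive functor $\mathrm LG\colon D\to D$ preserving sifted colimits. The extension is exact in $G$. The functor $\mathrm{LBin}^{\le d}$ arises in this way from a lattice-valued functor.

We also use the Eilenberg–Moore theorem [EM]. If $Y'$ is the fibre of $Y\to K$ and $K$ is simply connected, then
$$C_*Y'\simeq\operatorname{Tot}C_*(Y\times K^\bullet).\tag{2.1}$$
This needs no finite type hypothesis. The $j$-th layer of the totalization tower is $C_*Y\otimes(\widetilde C_*K)^{\otimes j}[-j]\in D_{\ge j}$. Dualizing therefore turns (2.1) into a geometric realization. For $Y,K$ of finite type, it gives $\mathbb Z^{Y'}\simeq\mathbb Z^Y\otimes_{\mathbb Z^K}\mathbb Z$.

**Lemma 2.1.** *Let $Y$ be connected, let $M\in D_{\ge m}$ with $m\ge2$, and let $g\colon C_*Y\to M$ be a map. Let $Y'$ be the fibre of the adjoint map $Y\to K(M)$, and put*
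$$M'=\operatorname{fib}(C_*Y'\to\operatorname{fib}g).$$
*Then $Y'$ is connected and $M'\in D_{\ge m}$. If $Y$ is simply connected and $m\ge3$, then $Y'$ is simply connected and $M'\in D_{\ge m+1}$.*

*Proof.* Put $c=0$ in the first case and $c=1$ in the second. The homotopy exact sequence shows that $Y'$ is $c$-connected. The complex $M'[1]$ is the fibre of the composite
$$C_*(Y,Y')\to\widetilde C_*K(M)\to M.$$
By Ganea's theorem [Ga], the fibre of $Y\cup CY'\to K(M)$ is the join $Y'*\Omega K(M)$, which is $(m+c)$-connected. So the first arrow has fibre in $D_{\ge m+c+1}$.

On homology, the Hurewicz map is a section of the second arrow, and it is surjective in degrees $\le m+1$. So the second arrow has fibre in $D_{\ge m+2}$. Thus $M'\in D_{\ge m+c}$. ∎

The next construction is a variant of the cell attachment in [KSZ, §3.2]. It works in both $\mathcal B$ and $\underline{\mathcal B}$. For a ring $A$ and a map of complexes $F\to A$, put
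$$A/\!\!/F=A\otimes_{\mathrm{LBin}(F)}\mathbb Z,$$
using the augmentation induced by $F\to0$. There is a natural map of complexes $\operatorname{cofib}(F\to A)\to A/\!\!/F$.

Suppose $F$ is the fibre of a ring map $A\to B$. The nullhomotopy of $F\to B$ gives a ring map $A/\!\!/F\to B$, and the composite
$$B=\operatorname{cofib}(F\to A)\longrightarrow A/\!\!/F\longrightarrow B\tag{2.2}$$
is the identity of the complex $B$.

## 3. Proof of Theorem A

In this section, the spaces and discrete complexes that we dualize have fewer than $\kappa$ cells.

### 3.1. Solid complexes

Let $\mathcal C$ be the derived category of $\kappa$-condensed abelian groups. Its objects are $D$-valued functors on extremally disconnected sets taking finite disjoint unions to products. Limits, sifted colimits and cohomology are computed pointwise.

Sheafification is the filtered colimit, over finite clopen partitions, of the corresponding finite products. It therefore commutes with the forgetful functor $\mathcal B\to D$. We apply functors $D\to D$ to objects of $\mathcal C$ pointwise and then sheafify. The forgetful functor $\underline{\mathcal B}\to\mathcal C$ is conservative and preserves sifted colimits, so it is monadic, with monad $T=\mathrm{LBin}$.

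We use these results of Clausen and Scholze [CS1, Lectures V–VI].

- Solid complexes form a stable full subcategory of $\mathcal C$ that contains $\underline{\mathbb Z}$ and is closed under limits and colimits.
- The inclusion has a left adjoint $V\mapsto V^\blacksquare$, which preserves each $\mathcal C^{\le m}$. The maps it inverts, called *solid equivalences*, are closed under tensor products.
- For sets $I,J$ of size $<\kappa$, one has $R\operatorname{Hom}(\underline{\mathbb Z}^I,\underline{\mathbb Z})=\bigoplus_I\mathbb Z$, and $\underline{\mathbb Z}^I\otimes\underline{\mathbb Z}^J\to\underline{\mathbb Z}^{I\times J}$ is a solid equivalence.

For $M\in D$, put $M^*=R\underline{\operatorname{Hom}}(M,\underline{\mathbb Z})$. Explicitly, $M^*(S)=R\operatorname{Hom}(M,C(S,\mathbb Z))$. This complex is solid, and $(C_*X)^*$ underlies $\underline{\mathbb Z}^X$. If $M$ has homology in degrees $[a,b]$, then $M^*$ has cohomology in degrees $[a,b+1]$. If each $H_iM$ is finitely generated, then $M^*$ is the constant sheaf $\underline{M^\vee}$.

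For connective $M,N$ we have
$$R\operatorname{Hom}(M^*,\underline{\mathbb Z})\simeq M,\qquad (M^*\otimes N^*)^\blacksquare\simeq(M\otimes N)^*.\tag{3.1}$$
For bounded complexes, use finite free resolutions. In general, use $M^*=\operatorname{colim}_n(\tau_{\le n}M)^*$. The first formula shows that $M\mapsto M^*$ is fully faithful on connective complexes.

### 3.2. Polynomial functors and solidification

Let $\mathcal P_d$ be the abelian category of polynomial functors of degree $\le d$ from lattices to finitely generated abelian groups.

**Lemma 3.1.** *Let $G\in\mathcal P_d$ and $m\ge0$. Then $\mathrm LG(D^{\le m})\subset D^{\le dm}$. If $V$ is perfect, each cohomology group of $\mathrm LG(V)$ is finitely generated.*

*Proof.* For $V\in D^{\le0}$, use a simplicial free resolution, consisting of lattices if $V$ is perfect.

Now induct on $m$. Form the strongly cocartesian cube generated by $d+1$ copies of $V\to0$. Its other vertices are finite sums of copies of $V[1]$. By excision, $\mathrm LG(V)$ is the limit of the values of $\mathrm LG$ at those vertices. This is a limit over a finite poset of dimension $d$. It preserves degreewise finite generation and raises the upper cohomological bound by at most $d$. ∎

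The following dévissage by tensor powers is of a kind familiar from Pirashvili's work on functor homology.

**Lemma 3.2.** *Let $\Theta\colon\mathcal P_d\to\mathcal C$ take short exact sequences to cofibre sequences. Suppose that all its values lie in one $\mathcal C^{\le N}$, and that it vanishes on $L\mapsto L^{\otimes j}$ for $0\le j\le d$. Then $\Theta=0$.*

*Proof.* Induct on $d$, with $\mathcal P_{-1}=0$. The $d$-th cross-effect of $G\in\mathcal P_d$ is additive in each variable. It therefore has the form $A\otimes L_1\otimes\dots\otimes L_d$ with $A$ finitely generated. The fold map gives a transformation $A\otimes L^{\otimes d}\to G(L)$ that is surjective on $d$-th cross-effects.

Choosing a surjection $\mathbb Z^r\to A$, we obtain an exact sequence
$$0\to G'\to\bigl((-)^{\otimes d}\bigr)^r\to G\to G''\to0$$
with $G'\in\mathcal P_d$ and $G''\in\mathcal P_{d-1}$. Hence $\Theta(G)\simeq\Theta(G')[1]$. Iterating gives $\Theta(G)\in\mathcal C^{\le N-k}$ for all $k$. ∎

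The next result has an analogue for symmetric powers of connective complexes in [CS2].

**Proposition 3.3.** *The monad $T$ preserves solid equivalences. Consequently, if $A\to A'$ in $\underline{\mathcal B}$ is a solid equivalence and $B\in\underline{\mathcal B}$ is solid, then $\operatorname{Map}(A',B)\simeq\operatorname{Map}(A,B)$.*

*Proof.* It suffices to prove that
$$\Theta(G)=\operatorname{cofib}\bigl(\mathrm LG(V)\to\mathrm LG(V^\blacksquare)\bigr)^\blacksquare$$
vanishes for all $V\in\mathcal C$ and $G\in\mathcal P_d$. This expression commutes with filtered colimits in $V$, so we may assume $V\in\mathcal C^{\le m}$ with $m\ge0$. Then $\Theta(G)\in\mathcal C^{\le dm}$ by Lemma 3.1. It vanishes on tensor powers, since solid equivalences are closed under tensor products. Apply Lemma 3.2.

The second statement follows from the bar resolution, which gives $\operatorname{Map}_{\underline{\mathcal B}}(A,B)\simeq\operatorname{Tot}\operatorname{Map}_{\mathcal C}(T^\bullet A,B)$. ∎

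**Proposition 3.4.** *For every $M\in D_{\ge1}$, the natural map $T(M^*)\to\underline{\mathbb Z}^{K(M)}$ is a solid equivalence.*

*Proof.* Both sides are the colimits of their values on the truncations $\tau_{\le n}M$. So assume that $M$ has homology in degrees $[1,m-1]$. Since $M$ splits as the sum of its homology groups, it is a filtered colimit of perfect complexes $P_i$ with homology in the same range.

For $G\in\mathcal P_d$, Lemma 3.1 gives
$$\widehat G:=\lim_i\underline{\mathrm LG(P_i^\vee)}\simeq\Bigl(\operatorname{colim}_i\mathrm LG(P_i^\vee)^\vee\Bigr)^*.$$
The complex in parentheses has no homology above degree $dm$. Thus $\widehat G$ is solid and lies in $\mathcal C^{\le dm+1}$.

The cofibre of $\mathrm LG(M^*)^\blacksquare\to\widehat G$ is therefore exact in $G$ and uniformly bounded above. It vanishes on tensor powers by (3.1), and hence for all $G$ by Lemma 3.2. It follows that
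$$T(M^*)^\blacksquare\simeq\operatorname{colim}_d\lim_i\underline{\mathrm{LBin}^{\le d}(P_i^\vee)}.$$
On the other hand, $K(M)=\operatorname{colim}_iK(P_i)$, so (K2) gives
$$\underline{\mathbb Z}^{K(M)}\simeq\lim_i\underline{\mathrm{LBin}(P_i^\vee)}.$$

By décalage, $\mathrm{LSym}^jP_i\in D_{\ge j}$. Hence $\mathrm L\Gamma^j(P_i^\vee)=(\mathrm{LSym}^jP_i)^\vee\in D^{\ge j}$. So the cofibre of $\mathrm{LBin}^{\le d}(P_i^\vee)\to\mathrm{LBin}(P_i^\vee)$ lies in $D^{\ge d+1}$. The limit over $i$ preserves this bound, and the colimit over $d$ of these limits is zero. ∎

### 3.3. Mapping spaces

For $M\in D_{\ge1}$, Propositions 3.3 and 3.4 and formula (3.1) give
$$\operatorname{Map}_{\underline{\mathcal B}}(\underline{\mathbb Z}^{K(M)},\underline{\mathbb Z})\simeq\operatorname{Map}_{\mathcal C}(M^*,\underline{\mathbb Z})\simeq K(M).$$
The evaluation map from $K(M)$ to the first space corresponds to biduality, so it is an equivalence.

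We now argue as Horel does in finite type. Let $X$ be pointed and connected. Let $X\to X^\bullet$ be its cosimplicial resolution by the monad $K\widetilde C_*$, so that $\operatorname{Tot}X^\bullet=\mathbb Z_\infty X$. Each $X^n$ has the form $K(M)$ with $M\in D_{\ge1}$. The resolution splits after applying $C_*$. Hence $\underline{\mathbb Z}^X\simeq|\underline{\mathbb Z}^{X^\bullet}|$ in $\underline{\mathcal B}$, and
$$\operatorname{Map}(\underline{\mathbb Z}^X,\underline{\mathbb Z})\simeq\operatorname{Tot}X^\bullet=\mathbb Z_\infty X,$$
compatibly with the maps from $X$. Taking the limit over $Y$ gives the formula in part 1. Nilpotent spaces satisfy $X\simeq\mathbb Z_\infty X$ [BK, V §3], which gives full faithfulness.

### 3.4. The essential image

The condition in part 2 is necessary: take $V=\widetilde C_*X$. Conversely, suppose $B$ satisfies it. Then $B$ is solid.

We construct simply connected spaces $X_k$ and maps $\underline{\mathbb Z}^{X_k}\to B$ with fibre $M_k^*$, where $M_k\in D_{\ge k+3}$. Start with $X_0=*$ and $M_0=V[1]$. By (3.1), the map $M_k^*\to\underline{\mathbb Z}^{X_k}$ is dual to a map $C_*X_k\to M_k$. Let $X_{k+1}$ be the fibre of $X_k\to K(M_k)$. The map
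$$\underline{\mathbb Z}^{X_k}/\!\!/M_k^*=\bigl|\underline{\mathbb Z}^{X_k}\otimes T(M_k^*)^{\otimes\bullet}\bigr|\longrightarrow\bigl|\underline{\mathbb Z}^{X_k\times K(M_k)^\bullet}\bigr|\simeq\underline{\mathbb Z}^{X_{k+1}}$$
is a solid equivalence, by Proposition 3.4, (3.1) and the dual of (2.1).

By Proposition 3.3, the map to $B$ extends to $\underline{\mathbb Z}^{X_{k+1}}$. By (2.2), the extension has a section as a map of complexes, so its fibre is the cofibre of that section. This cofibre is $(M_k')^*$, with $M_k'$ as in Lemma 2.1. Take $M_{k+1}=M_k'\in D_{\ge k+4}$.

The connectivity of $X_{k+1}\to X_k$ tends to infinity. Thus $X=\lim_kX_k$ is simply connected and $\underline{\mathbb Z}^X\simeq\operatorname{colim}_k\underline{\mathbb Z}^{X_k}\simeq B$. ∎

## 4. Proof of Theorem B

Each $N\in\mathcal N$ is built from a point by finitely many principal fibrations. These are classified by maps to spaces $K(A,k)$ with $A$ finitely generated and $k\ge2$. By (K1), (K2) and the Eilenberg–Moore theorem, $\mathbb Z^N$ is compact in $\mathcal B$.

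A fully faithful functor with compact values extends to a fully faithful functor on Ind-objects [Lu, 5.3.5.11]. So (K3) gives an embedding
$$\operatorname{Pro}(\mathcal N)^{\mathrm{op}}=\operatorname{Ind}(\mathcal N^{\mathrm{op}})\hookrightarrow\mathcal B.$$
Its image $\mathcal E$ is closed under filtered colimits and consists of connected rings.

Let $D^{\ge n}_{\mathrm{tf}}$ consist of those $F\in D^{\ge n}$ with $H^nF$ torsion-free. It is closed under filtered colimits and contains $M^\vee$ for every $M\in D_{\ge n}$. Splitting $F$ into its cohomology groups shows that it is a filtered colimit of such duals with $M$ perfect.

**Lemma 4.1.** *Let $A\in\mathcal E$, and let $F\to A$ be a map with $F\in D^{\ge n}_{\mathrm{tf}}$ and $n\ge2$. Then $A/\!\!/F\in\mathcal E$, and the cofibre of $\operatorname{cofib}(F\to A)\to A/\!\!/F$ lies in $D^{\ge n}_{\mathrm{tf}}$.*

*Proof.* Both conclusions pass to filtered colimits of arrows $F\to A$. We may therefore assume that $F=M^\vee$ with $M\in D_{\ge n}$ perfect. Since $F$ is then compact, we may further assume that $A=\mathbb Z^N$ with $N\in\mathcal N$.

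Let $N'$ be the fibre of $N\to K(M)$. It is a principal fibration over $N$ with connected fibre $K(M[-1])$, so it belongs to $\mathcal N$. By (K2) and Eilenberg–Moore, $A/\!\!/F\simeq\mathbb Z^{N'}$. The cofibre in question is the dual of the complex $M'\in D_{\ge n}$ of Lemma 2.1. ∎

**Proposition 4.2.** *Let $A\in\mathcal E$, and let $A\to B$ have fibre in $D^{\ge n}_{\mathrm{tf}}$ with $n\ge2$. Then $B\in\mathcal E$, and the fibres of $[B]\to[A]$ are $(n-4)$-connected.*

*Proof.* Put
$$B_0=A,\qquad F_k=\operatorname{fib}(B_k\to B),\qquad B_{k+1}=B_k/\!\!/F_k.$$
By (2.2), $F_{k+1}$ is the cofibre of the section $B\to B_{k+1}$. Lemma 4.1 therefore shows inductively that $B_k\in\mathcal E$ and $F_k\in D^{\ge n}_{\mathrm{tf}}$.

The sections show that $H^*B_{k+1}\to H^*B$ is surjective. On complexes, $B_k\to B_{k+1}$ factors through $B$, so it kills the kernel of $H^*B_k\to H^*B$. Hence $B\simeq\operatorname{colim}_kB_k\in\mathcal E$.

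Finally, $[B]=\lim_k[B_k]$, and
$$[B_{k+1}]=\operatorname{fib}\bigl([B_k]\to\operatorname{Map}_D(F_k,\mathbb Z)\bigr).\tag{4.1}$$
The space $\operatorname{Map}_D(F_k,\mathbb Z)$ is $(n-2)$-connected by universal coefficients. So each fibre of $[B]\to[A]$ is the limit of a tower of $(n-3)$-connected spaces. Such a limit is $(n-4)$-connected. ∎

**Part 1.** A ring $B$ is connected exactly when $\mathbb Z\to B$ has fibre in $D^{\ge2}_{\mathrm{tf}}$. So Proposition 4.2 shows that $\mathcal E$ contains every connected ring. If $B$ is also compact, it is a retract of some $\mathbb Z^N$. Since $\mathcal N$ is closed under retracts of spaces, $B$ comes from $\mathcal N$.

**Part 2.** For (i)⇒(ii), use the Postnikov truncations of $X$.

For (ii)⇒(iii), let $A\to B$ be an isomorphism on $H^{\le n}$, with $A$ compact and $n\ge2$. Then $A$ is connected, so $A=\mathbb Z^N$ with $N\in\mathcal N$. Thus $H^{\le n}B$ is finitely generated. By Proposition 4.2, the map $[B]\to N$ has $(n-4)$-connected fibres. Letting $n$ grow gives (iii).

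For (iii)⇒(i), write $B$ as a directed colimit of rings $\mathbb Z^N$ with $N\in\mathcal N$. All the cohomology groups involved are countable. We can therefore choose an increasing sequence of indices along which every class of $H^*B$ is eventually hit, and every class mapping to zero in $H^*B$ is eventually killed. Then $B=\operatorname{colim}_s\mathbb Z^{N_s}$ for a tower $\{N_s\}$.

The space $X=[B]=\lim_sN_s$ is nonempty, because the $N_s$ are connected. Choose a base point. By the Milnor sequences, both $\lim_s\pi_nN_s$ and $\lim^1_s\pi_nN_s$ are countable for every $n\ge1$.

A tower of countable groups either is Mittag-Leffler, in which case $\lim^1$ is trivial, or has uncountable $\lim^1$ [MM, Theorem 2]. So our towers are Mittag-Leffler, $X$ is connected, and $\pi_nX=\lim_s\pi_nN_s$. The stable images form a tower of surjections with countable limit. All but finitely many of these surjections must be isomorphisms. Thus $\pi_nX\to\{\pi_nN_s\}$ is a pro-isomorphism.

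In particular, for each $n$ the group $\pi_nX$ embeds in some $\pi_nN_s$, compatibly with the fundamental group actions. So $X$ is nilpotent of finite type. A map of towers of pointed connected spaces that is a pro-isomorphism on all homotopy groups is one on all homology groups [BK, III §3]. By universal coefficients, $B=\operatorname{colim}_s\mathbb Z^{N_s}\simeq\mathbb Z^X$. ∎

**Remark 4.3.** Let $X=K(\bigoplus_{\mathbb N}\mathbb Z,1)$, and apply the construction above to $\mathbb Z\to\mathbb Z^X$. By (4.1),
$$\pi_0[\mathbb Z^X]\twoheadrightarrow\pi_0[B_1]=\operatorname{Ext}(\mathbb Z^{\mathbb N},\mathbb Z).$$
This group is nonzero: $\operatorname{Hom}(\mathbb Z^{\mathbb N},\mathbb Z)$ is countable by Specker's theorem, whereas $\operatorname{Hom}(\mathbb Z^{\mathbb N},\mathbb Z/2)$ is uncountable. Thus $[\mathbb Z^X]$ is disconnected, and Theorem A fails with $\mathcal B$ in place of $\underline{\mathcal B}$.

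## 5. Proof of Theorem C

The example is an algebraic mapping torus of a transcendental endomorphism of the cochains of a genus two surface.

Choose $f\in1+x\mathbb Z[[x]]$ transcendental over $\mathbb Q(x)$; this is possible by cardinality. For $R=\mathbb Z$ or $\mathbb Q$, put
$$\Gamma(R)=R[[x]]^2\rtimes R^2.$$
Write its elements as $(a,b;\sigma,u)$. The pair $(\sigma,u)$ acts by $\operatorname{diag}(\chi,\chi^{-1})$, where $\chi=(1+x)^\sigma f^u$.

Let $\Gamma_n(R)$ be the quotient obtained by reducing $a,b$ modulo $x^n$. Then $\Gamma_n(\mathbb Z)$ is a finitely generated nilpotent group with rationalization $\Gamma_n(\mathbb Q)$. The group $\Gamma_1(R)=R^4$ has coordinates $a_0,b_0,\sigma,u$. Put
$$\omega=u\smile a_0\smile b_0\in H^3(\Gamma_1(R);R).$$

### 5.1. The obstruction

We differentiate a cocycle along a generic character, in the spirit of Green–Lazarsfeld generic vanishing.

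**Lemma 5.1.** *The class $\omega$ pulls back to zero in the cohomology $H^3(\Gamma(\mathbb Q);\mathbb Q)$ of the discrete group $\Gamma(\mathbb Q)$.*

*Proof.* Let $k=\mathbb Q((x))$. The coordinates $a$ and $b$ are 1-cocycles with values in the modules $k_\chi$ and $k_{\chi^{-1}}$.

Since $x$ and $f$ are algebraically independent, the abstract field $k$ has a derivation $\partial$ with $\partial x=0$ and $\partial f=f$. Taking logarithmic derivatives of a suitable integer power of $\chi(g)$ gives $\partial\chi(g)=u(g)\chi(g)$. Differentiating $a(gh)=a(g)+\chi(g)a(h)$, we obtain
$$\partial a(gh)=\partial a(g)+\chi(g)\,\partial a(h)+u(g)\chi(g)a(h).$$
This says that $u\smile a=-d(\partial a)$.

Hence $u\smile a\smile b$ is a coboundary with coefficients in the trivial module $k$. Take the coefficient of $x^0$. The values of $a$ and $b$ are power series and $\chi\equiv1\pmod x$, so $u\smile a_0\smile b_0$ is a coboundary. ∎

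### 5.2. An identity in a free pronilpotent group

Let $\Delta\subset\Gamma(\mathbb Z)$ and $\Delta_n\subset\Gamma_n(\mathbb Z)$ be the subgroups defined by $u=0$. Let $\tau$ be their automorphism $(a,b;\sigma)\mapsto(fa,f^{-1}b;\sigma)$. Then $\Gamma_n(\mathbb Z)=\Delta_n\rtimes_\tau\mathbb Z$.

Let $\widehat{\mathsf F}$ be the pronilpotent completion of the free group on $s,\alpha,\beta$. Define a continuous homomorphism $q\colon\widehat{\mathsf F}\to\Delta$ by
$$q(s)=(0,0;1),\qquad q(\alpha)=(1,0;0),\qquad q(\beta)=(0,1;0).$$
Write $[g,h]=ghg^{-1}h^{-1}$, and let $\gamma_n$ be the closed lower central series of $\widehat{\mathsf F}$.

**Lemma 5.2.** *There are $\alpha'\in\alpha\gamma_2$, $\beta'\in\beta\gamma_2$ and $w\in\gamma_2$ such that $q(\alpha')=\tau q(\alpha)$, $q(\beta')=\tau q(\beta)$, $q(w)=1$, and*
$$sws^{-1}\,[\alpha',\beta']\,w^{-1}=[\alpha,\beta].\tag{5.1}$$

*Proof.* Use the Magnus embedding
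$$s\mapsto1+\mathsf s,\qquad\alpha\mapsto1+\mathsf a,\qquad\beta\mapsto1+\mathsf b$$
into noncommutative integral power series. By the Magnus–Witt theorem, taking the degree $n$ term identifies $\gamma_n/\gamma_{n+1}$ with the degree $n$ part $L_n$ of the free Lie ring.

Define the *weight* of a monomial as its number of letters from $\{\mathsf a,\mathsf b\}$. Let $W_m$ consist of those $g$ for which every monomial of $g-1$ has weight at least $m$. These are closed normal subgroups, with $W_m\subset\gamma_m$ and $[W_m,W_l]\subset W_{m+l}$.

The image of $W_m\cap\gamma_n$ in $L_n$ is exactly the part of weight $\ge m$, because iterated Lie brackets lift to iterated group commutators. In particular, $W_2$ is topologically generated by iterated commutators with at least two entries from $\{\alpha,\beta\}$. So $q(W_2)=1$.

*Step 1: solving modulo $W_3$.* Put
$$\alpha_0=\alpha,\quad\alpha_{k+1}=[s,\alpha_k],\qquad\beta_0=\beta,\quad\beta_{l+1}=[s^{-1},\beta_l].$$
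Then $q(\alpha_k)=(x^k,0;0)$ and $q(\beta_l)=(0,x^l;0)$. Write $f=\sum f_kx^k$ and $f^{-1}=\sum g_lx^l$, and set
$$\alpha'=\prod_k\alpha_k^{f_k},\qquad\beta'=\prod_l\beta_l^{g_l}.$$
These elements have the required images under $q$ and modulo $\gamma_2$.

Write $W_2/W_3$ additively, with $s$ acting by conjugation. The commutator map $W_1\times W_1\to W_2/W_3$ is continuous and bimultiplicative. Define a continuous additive map
$$\mu\colon\mathbb Z[[x,y]]\to W_2/W_3,\qquad\mu(x^ky^l)=[\alpha_k,\beta_l].$$
Then $[\alpha',\beta']=\mu(f(x)/f(y))$ and $[\alpha,\beta]=\mu(1)$.

The identity $s[\alpha_k,s^{-1}\beta_ls]s^{-1}=[s\alpha_ks^{-1},\beta_l]$ gives $s\cdot\mu((1+y)p)=\mu((1+x)p)$ for every $p$. Therefore
$$(s-1)\,\mu((1+y)p)=\mu((x-y)p).$$
Take
$$p=\frac{1-f(x)/f(y)}{x-y}\in\mathbb Z[[x,y]],$$
and let $w\in W_2$ represent $\mu((1+y)p)$. Then (5.1) holds modulo $W_3$.

*Step 2: successive corrections.* Suppose that the error
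$$\epsilon=sws^{-1}[\alpha',\beta']w^{-1}[\alpha,\beta]^{-1}$$
lies in $W_3\cap\gamma_n$. Initially this holds for $n=3$. Its class in $L_n$ has weight at least 3, so it can be written as
$$[\mathsf s,e_0]+[e_1,\mathsf b]+[\mathsf a,e_2],\qquad e_i\in L_{n-1},$$
where $e_0$ has weight $\ge3$ and $e_1,e_2$ have weight $\ge2$.

Choose $v_0\in W_3\cap\gamma_{n-1}$ and $v_1,v_2\in W_2\cap\gamma_{n-1}$ with classes $-e_0,-e_1,-e_2$. Replace $(w,\alpha',\beta')$ by $(wv_0,\alpha'v_1,\beta'v_2)$. This preserves their images under $q$ and modulo $\gamma_2$, and the error stays in $W_3$.

Modulo $\gamma_{n+1}$, the error is multiplied by $[s,v_0][v_1,\beta][\alpha,v_2]$. Indeed, all other new commutators lie in $[\gamma_2,\gamma_{n-1}]\,[\gamma_1,\gamma_n]\subset\gamma_{n+1}$. So the new error lies in $W_3\cap\gamma_{n+1}$. The corrections tend to 1, and the limiting triple satisfies (5.1). ∎

### 5.3. The ring

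Let $\mathsf F_4$ be free on $s,c,\alpha,\beta$, and put
$$r=scs^{-1}[\alpha,\beta]c^{-1}.$$
This word is conjugate to $[c^{-1},s][\alpha,\beta]$. So attaching a 2-cell along $r$ to a wedge $\Sigma^{(1)}$ of four circles gives the closed oriented surface $\Sigma$ of genus two.

Extend $q$ to $\widehat{\mathsf F}_4$ by $q(c)=1$; then $q(r)=1$. Define
$$\phi\colon\mathsf F_4\to\widehat{\mathsf F}_4,\qquad(s,c,\alpha,\beta)\mapsto(s,cw,\alpha',\beta').$$
By Lemma 5.2, $\phi(r)=r$ and $q\phi=\tau q$, and $\phi$ is the identity on abelianizations.

We have $[\mathbb Z^{\Sigma^{(1)}}]=\mathbb Z_\infty\Sigma^{(1)}=K(\widehat{\mathsf F}_4,1)$, by Theorem A and [BK, IV.5.3]. The induced homomorphism $\widehat{\mathsf F}_4\to\pi_1[\mathbb Z^\Sigma]$ kills $r$. Its composite with $\phi$ therefore factors through $\pi_1\Sigma$. Since $\Sigma$ is a 2-complex, this homomorphism is realized by a pointed map $\Sigma\to[\mathbb Z^\Sigma]$. Let
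$$\Phi\colon\mathbb Z^\Sigma\to\mathbb Z^\Sigma$$
be the adjoint endomorphism.

Put $A_0=\operatorname{colim}_n\mathbb Z^{K(\Delta_n,1)}$, so that $[A_0]=K(\Delta,1)$. The two maps $\Phi q^*,\,q^*\tau^*\colon A_0\to\mathbb Z^\Sigma$ are adjoint to maps $\Sigma\to K(\Delta,1)$ inducing $q\phi$ and $\tau q$ on fundamental groups. They are therefore homotopic.

The same argument with $S^1$ in place of $K(\Delta,1)$ shows that $\Phi$ is the identity on $H^1\Sigma$. It is then the identity on $H^2\Sigma$, which is generated by cup products.

Define $B$ as the homotopy equalizer of $\Phi$ and the identity in $\mathcal B$. Its underlying complex is $\operatorname{fib}(\Phi-1)$, so there are exact sequences
$$0\to H^{i-1}\Sigma\xrightarrow{\ \delta\ }H^iB\to H^i\Sigma\to0.$$
Thus $B$ is connected and has the stated cohomology.

The homotopy equalizer of $\tau^*$ and the identity on $A_0$ is
$$A=\operatorname{colim}_n\mathbb Z^{K(\Gamma_n(\mathbb Z),1)},$$
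because these spaces are the mapping tori of $\tau$. A homotopy $\Phi q^*\simeq q^*\tau^*$ gives a map $A\to B$ compatible with the boundary maps $\delta$. On the torus $K(\Gamma_1(\mathbb Z),1)$ we have $\omega=\pm\delta(a_0\smile b_0)$. The class $q^*(a_0\smile b_0)$ generates $H^2\Sigma$. Hence the image of $\omega$ generates $H^3B$.

Now let $B\otimes\mathbb Q\to C^*(Y;\mathbb Q)$ be any map. We may assume that $Y$ is connected. For $N$ nilpotent of finite type, homotopy classes of algebra maps $C^*(N;\mathbb Q)\to C^*(Y;\mathbb Q)$ correspond naturally to homotopy classes of maps $Y\to N_{\mathbb Q}$ [BG].

Restricting to $A\otimes\mathbb Q$ thus gives compatible conjugacy classes of homomorphisms $\pi_1Y\to\Gamma_n(\mathbb Q)$. The transition maps are surjective, so we can choose compatible representatives. They define a homomorphism $\pi_1Y\to\Gamma(\mathbb Q)$. By Lemma 5.1, $\omega$ maps to zero in $H^3(Y;\mathbb Q)$. So the given map vanishes on $H^3$.

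Finally, suppose $B\simeq\mathbb Z^Y$. A space with finitely generated integral cohomology has finitely generated homology [Ha, Proposition 3F.12]. So $B\otimes\mathbb Q\simeq C^*(Y;\mathbb Q)$, which we have just excluded. ∎

## 6. Proof of Theorem D

The points of $X^{\log}$ are pairs $(x,\varphi)$, where $\varphi\colon\mathcal M_x^{\mathrm{gr}}\to S^1$ is a homomorphism extending the argument map on $\mathcal O_{X,x}^\times$. The topology is generated by $\pi$ and the functions $\arg m$, for local sections $m$ of $\mathcal M^{\mathrm{gr}}$. It is Hausdorff.

The map $\pi$ is proper. Indeed, if the image of an ultrafilter converges to $x$, then the limits of the functions $\arg m$ define a homomorphism $\varphi$, and the ultrafilter converges to $(x,\varphi)$.

As in [KSZ, §4.4], the maps $h\mapsto\operatorname{Im}(h)/2\pi$ and $m\mapsto\arg m$ send $E$ to the exponential complex of continuous functions on $X^{\log}$. This gives a map $E\to R\pi_*\mathbb Z$ under $\mathbb Z$.

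**The comparison map.** For a topological space $U$, the sheaf cohomology $R\Gamma(U,\mathbb Z)$ is naturally a derived binomial ring, through its Godement resolution. The presheaf $U\mapsto Q(R\Gamma(U,\mathbb Z))$ has all stalks equal to $Q(\mathbb Z)=\mathbb Z$. Its hypersheafification is therefore the initial hypersheaf $R\Gamma(-,\mathbb Z)$. So there is an essentially unique natural map
$$Q(R\Gamma(U,\mathbb Z))\to R\Gamma(U,\mathbb Z).$$
It induces $Q_X(E)\to R\pi_*\mathbb Z$.

For a manifold $U$, uniqueness gives the following description. If a pointed map $P\to\mathbb Z^U$ with $P$ perfect is adjoint to $t\colon U\to R(P)$, then the induced map $Q(P)\to\mathbb Z^U$ is $t^*$.

**The stalks.** Put $Z=\pi^{-1}(x)$ and $A=\mathcal M_x^{\mathrm{gr}}/\mathcal O_{X,x}^\times$. By proper base change, the stalk of the comparison map is $Q(E_x)\to R\Gamma(Z,\mathbb Z)$.

Choose a point of $Z$, which exists because $S^1$ is divisible. It identifies $Z$ with $\operatorname{Hom}(A,S^1)$ and gives
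$$E_x\simeq[\mathbb R\to S^1\oplus A]\simeq\mathbb Z\oplus A[-1].$$
Here $\mathbb R$ and $S^1$ map to constant functions on $Z$, and $A$ maps to characters. Both $Q(\mathbb Z\oplus A[-1])$ and $R\Gamma(\operatorname{Hom}(A,S^1),\mathbb Z)$ commute with filtered colimits in $A$. For the latter, this is continuity of sheaf cohomology on compact Hausdorff spaces.

We may thus assume that $A$ is finitely generated. The map is then pullback along
$$t\colon\operatorname{Hom}(A,S^1)\to\operatorname{Map}_D(A[-1],\mathbb Z).$$
For $A=\mathbb Z$, this is the equivalence $S^1\simeq K(\mathbb Z,1)$. Both sides take short exact sequences in $A$ to fibre sequences. A two-term free resolution now shows that $t$ is an equivalence for every finitely generated $A$. Hence $Q_X(E)\simeq R\pi_*\mathbb Z$.

**The binomial formula.** On stalks, the map of [KSZ] is
$$\mathrm{LBin}(A[-1])\to R\Gamma(\operatorname{Hom}(A,S^1),\mathbb Z).$$
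It is an equivalence for lattices by (K2), and hence for all torsion-free $A$ by filtered colimits. If $A$ has torsion, then $\operatorname{Hom}(A,S^1)$ is disconnected, whereas $H^0\mathrm{LBin}(A[-1])\otimes\mathbb Q=\mathbb Q$ by (K1). So the two sides are not equivalent. Finally, the group completion of a sharp saturated monoid is torsion-free. ∎
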